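\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\np}{\mathcal{NP}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

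\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Mixed volume bounds for sparse membership problems]{Mixed volume bounds for sparse membership problems via iterated residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the supports of solutions to $\sum F_jG_j=\Phi$ in the setting of the Brian\c con-Skoda Theorem, the Nullstellensatz, and membership in complete intersection or zero-dimensional ideals. Up to a term linear in the degrees of the $F_j$, the supports lie in the Newton polytope of $\Phi$ plus a fixed convex body dilated by a mixed volume of the system. Neither the size nor the shape of this body can be improved. The Newton polytopes and the ground field are arbitrary. We also remove the smoothness assumption, and the dimensional factor in front of the volume, from Wulcan's sparse versions of the theorems of Andersson-G\"otmark, Hickel, and Koll\'ar.
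\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Membership in a polynomial ideal can be tested against a residue, and the order of this residue at infinity governs the size of the coefficients. In this paper we estimate that order in all toric directions at once. This leads to support bounds with an optimal main term.

Let $k$ be a field, let $F_1,\ldots,F_m$, and $\Phi$ be nonzero polynomials in $k[z_1,\ldots,z_n]$, and let $V_F$ be the zero set over $\bar k$ of the ideal $(F)=(F_1,\ldots,F_m)$. Throughout we write
\[
\mu=\min(m,n),\qquad r=\min(m,n+1).
\]
We look for small polynomial solutions to
\begin{equation}\label{ideal}
\sum_{j=1}^m F_jG_j=\Phi.
\end{equation}
In general the degrees of the $G_j$ must be doubly exponential in $n$, \cite{MM}. If $\deg F_j\le d$, there are three classical situations in which they exceed $\deg\Phi$ only by a term of order $d^\mu$: the Nullstellensatz, \cite{Br,K,J}, membership in a complete intersection, \cite{DFGS,AG}, and the Brian\c con-Skoda Theorem, \cite{Hi,AW}.

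For sparse systems one wants to replace $d^\mu$ by a volume. We denote by $\supp\Phi$ the set of exponents that occur in $\Phi$, and by $\np(\Phi)$ its convex hull. Let $\Sigma$ be the convex hull of $0,e_1,\ldots,e_n$, and let $\Diamond$ be the convex hull of $\pm e_1,\ldots,\pm e_n$. Volumes and mixed volumes are normalized by $\Vol(\Sigma)=\MV(\Sigma,\ldots,\Sigma)=1$, and $\cS-\cS'$ means $\{u-u':u\in\cS,\ u'\in\cS'\}$. After Sombra's sparse Nullstellensatz \cite{S}, Wulcan treated all three situations, \cite[Theorems~1.3--1.5]{W1}:

\smallskip\noindent
\emph{Let $k=\mathbb C$. Let $\cP\subseteq\R^n_{\ge0}$ be a smooth lattice polytope, with minimal side length $a$, that contains $\Sigma$ and the supports of the $F_j$, and let $\Psi$ have support in a lattice polytope $e\cP$. Then \eqref{ideal} with $\Phi=\Psi^\nu$ has a solution with
\begin{equation}\label{wulcan}
\supp(F_jG_j)\subseteq\max\big(\lceil \nu e+\mu\Vol(\cP)/a\rceil,r\big)\cP.
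\end{equation}
Here $\nu=1$ if $V_F$ has codimension $m$ and $\Psi\in(F)$, $\nu=\mu$ if $\Psi$ is integral over $(F)$, and $\nu=\mu\Vol(\cP)$ if $\Psi$ vanishes on $V_F$.}
\smallskip

\noindent
It is left open in \cite{W1} whether smoothness is needed.

Much better bounds are known for systems without zeros at toric infinity, \cite{T,W2,DJ}. For general systems, the later sparse results that we know of concern the Nullstellensatz. To state them, let $\cP_1,\ldots,\cP_\mu$ be lattice polytopes such that $\cP_j$ contains $\Sigma$ and $\supp F_j$ and, if $m>n$, also the supports of $F_{n+1},\ldots,F_m$. Put
\begin{equation}\label{defM}
M=\MV(\cP_1,\ldots,\cP_\mu,\Sigma,\ldots,\Sigma).
\end{equation}
In characteristic zero, Herrero-Jeronimo-Sabia \cite{HJS} proved that $\sqrt{(F)}^{\,dM}\subseteq(F)$, and that for $m\le n$ and $V_F=\emptyset$ one can solve \eqref{ideal} with $\Phi=1$ and $\deg(F_jG_j)\le dM$. In the unmixed case they deduced from \cite{J} the exponent $\Vol(\cP)$ and, for $\Phi=1$, the support bound $\Vol(\cP)\cP$. Recently Li-Meng-Su-Zhu \cite{LMSZ} found the sharp Nullstellensatz exponent for sections of ample line bundles on projective Cohen-Macaulay schemes, and sharp degree bounds for $\Phi=1$ in graded Cohen-Macaulay domains.

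Our main result covers all three situations, for arbitrary Newton polytopes of the $F_j$ and of $\Phi$. Let $M^*$ be the mixed volume obtained from \eqref{defM} when each of the $n$ polytopes is replaced by the convex hull of its union with $\Diamond$.

\begin{thm}\label{main}
Let $b$ be the sum of the $r$ largest of the degrees of the $F_j$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\Phi\in(F)$, and $V_F$ has codimension $m$ or is finite (possibly empty);
\item[(b)] $\Phi$ is in the integral closure of $(F)^\mu$;
\item[(c)] $\Phi\in\sqrt{(F)}^{\,M}$.
\end{enumerate}
Then there are polynomials $G_j$ that satisfy \eqref{ideal} and
\begin{equation}\label{main1}
\supp G_j\cup\supp(F_jG_j)\subseteq\np(\Phi)+(M+b)\Sigma-(M+\mu)\Sigma.
\end{equation}
There is also a solution with
\begin{equation}\label{main2}
\supp G_j\cup\supp(F_jG_j)\subseteq\np(\Phi)+M^*\Diamond+b\Sigma.
\end{equation}
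\end{thm}

In particular, $\deg(F_jG_j)\le\deg\Phi+M+b$. The same solution obeys a bound in every other direction; for example, the $G_j$ vanish at the origin to order at least $\operatorname{ord}_0\Phi-M-\mu$. By monotonicity of mixed volumes $b\le rM$, and $b\le rM/a^{\mu-1}$ if all $\cP_j$ contain $a\Sigma$.

Let $\cC=\Sigma-\Sigma$ if $m<n$, and $\cC=\Diamond$ if $m\ge n$. If $\cP_j=d\Sigma$, then $M=d^\mu$, and $M^*\le(d+n)^n$ for $m\ge n$. Hence for fixed $m,n\ge2$ and $d\to\infty$, Theorem~\ref{main} gives
\[
\supp(F_jG_j)\subseteq\np(\Phi)+(1+o(1))\,d^\mu\,\cC.
\]
The next result says that no smaller convex body will do, and that $M$ is the right order of magnitude for a large class of mixed supports. A polytope $\cP\subseteq\R^n_{\ge0}$ is \emph{down-closed} if $u\in\cP$ and $0\le u'\le u$ (coordinatewise) imply $u'\in\cP$.

\begin{thm}\label{sharp}
Let $m,n\ge2$.
\begin{enumerate}
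\item[(i)] Let $\cC'$ be a nonempty proper closed convex subset of $\cC$. There is an $\epsilon>0$ such that for every large $d$ there are $F_j$ of degree at most $d$, and a $\Phi$ that satisfies \textup{(a)}, for which every solution to \eqref{ideal} has a point of $\supp(F_1G_1)$ at distance at least $\epsilon d^\mu$ from $\np(\Phi)+d^\mu\cC'$.
\item[(ii)] Let $m\le n$, and let $\cP_1,\ldots,\cP_m$ be down-closed lattice polytopes that contain $2\Sigma$. There are $F_j$ with support in $\cP_j$ and $V_F=\emptyset$ such that $\sum F_jG_j=1$ implies $\deg G_1\ge M/(3n^m)$.
\end{enumerate}
\end{thm}

When all supports are measured by dilates of one polytope, no negative term is needed. We write $t_+=\max(t,0)$.

\begin{thm}\label{unmixed}
Let $\cP\subseteq\R^n_{\ge0}$ be any lattice polytope that contains the supports of the $F_j$ and $a\Sigma$, where $a\ge1$. Assume \textup{(a)}, \textup{(b)}, or $\Phi\in\sqrt{(F)}^{\,\Vol(\cP)}$, and let $\Phi$ have support in a lattice polytope $e\cP$, $e\ge0$. Then for each of the following polytopes there is a solution to \eqref{ideal} with all $F_jG_j$ supported in it:
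\begin{enumerate}
\item[(i)] $(e+r)\cP+\Vol(\cP)\Sigma$;
\item[(ii)] $\max\big(\lceil e+\mu+(\Vol(\cP)-\mu)_+/a\rceil,r\big)\cP$;
\item[(iii)] $\max\big(\lceil e+\Vol(\cP)/a\rceil,r\big)\cP$, provided that $\cP$ is smooth or $a=1$.
\end{enumerate}
\end{thm}

The edges of $\cP$ at the origin lie along the axes, so $a$ can be taken to be the minimal side length. Applied to $\Phi=\Psi^\nu$, part (iii) removes the factor $\mu$ from \eqref{wulcan}. Part (ii) shows that \eqref{wulcan} holds without smoothness. Indeed, $\Vol(\cP)\ge a^n$, and for $\mu\ge2$ this gives $\mu+(\Vol(\cP)-\mu)_+/a\le\mu\Vol(\cP)/a$. (For $m=1$ the bound is trivial, and for $n=1$ all polytopes are smooth.) If $\cP=d\Sigma$ and $\Phi=1$, then (iii) reads $\deg(F_jG_j)\le\max(d^n,rd)$, and $d^n$ is Koll\'ar's sharp bound for $m\ge n$.

\smallskip

The outline of the proofs comes from \cite{A,AG,W1}. One solves \eqref{ideal} through the Koszul complex on a toric variety, and the obstruction is a residue with one part in affine space and one part at infinity. Instead of Bochner-Martinelli currents we use an algebraic form of the iterated residues of Coleff-Herrera \cite{CH}, which makes sense on singular varieties and in any characteristic. Their order is at most a sum of multiplicities of cycles that are discarded in successive cuts, as in \cite{V,K}. That duality makes these multiplicities add up without loss is the central idea of \cite{LMSZ}, and Lemma~\ref{order} is a residue version of it.

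Two further steps are needed. First, the line bundles defined by the $\cP_j$ are not ample on a toric variety adapted to $\Phi$, so B\'ezout's Theorem need not see the discarded cycles. We pass to a graph of $F$, a device used for \L ojasiewicz inequalities in \cite{CKT}, and bound one nested chain of cycles at a time, with linear systems chosen for that chain. Second, we reduce the estimate on an arbitrary orbit at infinity to a single weight, without blowing up the affine part.

Sections~\ref{residues} and~\ref{toric} contain what we need about residues and toric varieties. Section~\ref{basic} gives a division criterion and the order estimate, from which Theorems~\ref{main} and~\ref{unmixed} are derived in Section~\ref{results}. In Section~\ref{discussion} we prove Theorem~\ref{sharp} and say what remains open.

\section{Algebraic residue currents}\label{residues}

The hypotheses of Theorems~\ref{main} and~\ref{unmixed} persist under field extensions, and their conclusions say that certain linear systems over $k$ are solvable. We may therefore assume that $k$ is algebraically closed. Varieties are irreducible, and points need not be closed.

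\subsection{Residual complexes}
For a variety $Y$ of dimension $n$, let $(\cK_Y^\bullet,\partial)$ be Grothendieck's residual complex, placed in degrees $0,\ldots,n$. It plays the role of the $\bar\partial$-complex of $(n,*)$-currents. We use the following facts, see \cite[Chapters~V, VI, and Theorem~VII.2.1]{Ha} and \cite[Chapter~3]{Co}.

\begin{enumerate}
\item[(K1)] The sections of $\cK_Y^q$ over an open set form the direct sum of the modules $J(x)$, where $x$ runs over its points of codimension $q$, and $J(x)$ is an injective hull of the residue field of $\cO_{Y,x}$. Each element of $J(x)$ is killed by a power of $\fm_x$. The differential is $\cO_Y$-linear, and the complex is compatible with restriction to open sets.
\item[(K2)] $\cK^0_Y$ is the sheaf of rational $n$-forms. If $Y$ is normal, the kernel $\omega_Y$ of $\partial$ on $\cK_Y^0$ consists of the forms without poles in codimension one; we call them \emph{regular}. If moreover $\cG$ is a maximal Cohen-Macaulay sheaf, then $\sHom(\cG,\cK_Y^\bullet)$ is a flasque resolution of $\sHom(\cG,\omega_Y)$.
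\item[(K3)] A proper surjective morphism $\pi:Y'\to Y$ of $n$-dimensional varieties has a trace $\Tr:\pi_*\cK^\bullet_{Y'}\to\cK^\bullet_Y$. It is an $\cO_Y$-linear map of complexes, is local on $Y$, and is the identity where $\pi$ is an isomorphism. It maps $J(x')$ to $J(\pi(x'))$ if the two points have the same codimension, and to zero otherwise. If $\pi$ is finite, then $\xi\mapsto(h\mapsto\Tr(h\xi))$ is an isomorphism $\pi_*\cK^\bullet_{Y'}\to\sHom(\pi_*\cO_{Y'},\cK^\bullet_Y)$.
\end{enumerate}

\subsection{Iterated residues}
Let $O$ be a smooth variety of dimension $n$. We call a finite sequence $g=(g_1,g_2,\ldots)$ of regular functions on $O$ \emph{proper} if each scheme $\{g_1=\cdots=g_i=0\}$ is empty or has codimension $i$. For a regular form $\eta$ on $O$ define
\[
T_0(\eta)=\eta,\qquad U_i(\eta)=T_{i-1}(\eta)/g_i,\qquad T_i(\eta)=\partial U_i(\eta).
\]
This makes sense by induction. If $T_{i-1}$ is closed and killed by $g_1,\ldots,g_{i-1}$, then its components sit at generic points of $\{g_1=\cdots=g_{i-1}=0\}$, where $g_i$ is invertible. So $U_i$ is defined, $U_i$ and $T_i$ are killed by $g_1,\ldots,g_{i-1}$, and $g_iT_i=\partial T_{i-1}=0$.

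Now let $Y$ be a variety that contains $O$ as an open subset. By (K1) we can extend $U_i$ and $T_i$ by zero to sections of $\cK_Y^\bullet$. The \emph{residues} on $Y$ are
\[
R_i(\eta)=R_i^g(\eta)=\partial U_i(\eta)-T_i(\eta)\in\cK^i_Y(Y).
\]
We write $R_{i,x}(\eta)$ for the component in $J(x)$. Let $Z_i$ be the schematic closure in $Y$ of $\{g_1=\cdots=g_i=0\}\subseteq O$, with $Z_0=Y$. It has no embedded points. The ideal of $Z_{i-1}$ kills $U_i$, and hence $R_i$. Thus $R_{i,x}=0$ unless $x$ lies in the finite set
\[
B_i=\{x\in Z_{i-1}\setminus O:\ x\text{ has codimension }i\text{ in }Y\}.
\]

Two rules follow directly from the definitions. If $\lambda$ is a unit on $O$, then
\begin{equation}\label{scale}
R_i^g(\lambda^i\eta)=R_i^{g/\lambda}(\eta).
\end{equation}
If $\pi:Y'\to Y$ is as in (K3), and $\pi^{-1}(O)$ is smooth and finite over $O$, then $g$ is proper on $\pi^{-1}(O)$, and for regular forms $\eta$ on this set
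\begin{equation}\label{trace}
\Tr R_i(\eta)=R_i(\Tr\eta).
\end{equation}

Suppose that each $g_i$ extends to a morphism $Y\to\PP^1$. For $x\in B_i$, let $\ell(x)$ be the length of $\cO_{Z_{i-1},x}/(g_i)$ if $g_i$ is regular at $x$, and let $\ell(x)=0$ otherwise. A \emph{chain} is a sequence $x_s,x_{s+1},\ldots,x_q$ with $x_i\in B_i$ and $x_{i+1}\in\overline{\{x_i\}}$. Its \emph{weight} is $\sum\ell(x_i)$.

\begin{lma}\label{order}
Assume that $Y$ is normal, that each $g_i$ extends to a morphism $Y\to\PP^1$, and that $\eta$ is regular on $Y$.
\begin{enumerate}
\item Let $x\in B_i$ and $h\in\cO_{Y,x}$. Assume that $i=1$ or that $hR_{i-1}(\eta)=0$ near $x$. Then $hR_{i,x}(\eta)$ is killed by $\fm_x^{\ell(x)}$, and by $g_i$ if $g_i$ is regular at $x$.
\item Let $\fa$ be an ideal sheaf such that all chains in its zero set $V(\fa)$ have weight at most $N$. If $R_i(\eta)=0$ outside $V(\fa)$ for all $i<p$, then $\fa^NR_{p,x}(\eta)=0$ for all $x\in V(\fa)$.
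\end{enumerate}
\end{lma}

\begin{proof}
(1) We work in the stalk at $x$, where $\partial U_i=R_{i,x}$. There $hT_{i-1}$ is closed, since it equals $h\eta$ or $\partial(hU_{i-1})$. If $g_i$ is not regular at $x$, then $1/g_i$ is, so $hU_i$ is closed and $hR_{i,x}=0$. Otherwise $g_ihR_{i,x}=\partial(hT_{i-1})=0$. Then $hR_{i,x}$ is killed by $g_i$ and by the ideal of $Z_{i-1}$. These generate an ideal of colength $\ell(x)$, which contains $\fm_x^{\ell(x)}$.

(2) For $x\in B_i\cap V(\fa)$, let $N(x)$ be the largest weight of a chain in $V(\fa)$ that ends at $x$. We show by induction on $i\le p$ that $\fa^{N(x)}R_{i,x}=0$. Suppose that $x'\in B_{i-1}$ specializes to $x$. If $x'\notin V(\fa)$, then $R_{i-1,x'}=0$. Otherwise $N(x')\le N(x)-\ell(x)$. Hence (1) applies to every $h\in\fa_x^{N(x)-\ell(x)}$, and since $\fa_x\subseteq\fm_x$ the claim follows.
\end{proof}

\subsection{The residues of $F$}\label{resF}
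Let $\T\subseteq\A^n$ be the torus and let $O=\T\setminus V_F$. Let $Y\to\A^n$ be the normalized blow-up of $(F)$, and regard the $F_j$ as generating sections of the invertible sheaf $(F)\cO_Y$. We successively choose
\begin{equation}\label{defg}
g_i=F_i+\sum_{j>i}c_{ij}F_j,\qquad c_{ij}\in k,\quad 1\le i\le m,
\end{equation}
so that the section $g_i$ is nonzero at the generic points of $Z_{i-1}\subseteq Y$ and at the points of $B_i\subseteq Y$. This is possible because $g_1,\ldots,g_{i-1}$ vanish on $Z_{i-1}$, so that the sections $F_i,\ldots,F_m$ have no common zero there. The sequence $g$ is proper on $O$ and generates $(F)$. We fix it from now on. When no form is indicated, $R_i$ means the residue $R_i(dz)$ on $\A^n$, where $dz=dz_1\wedge\cdots\wedge dz_n$. Only $R_1,\ldots,R_\mu$ can be nonzero.

The first part of the next lemma uses the classical blow-up approach to the Brian\c con-Skoda Theorem, cf.~\cite{LT,A}.

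\begin{lma}\label{affine}
The residue $R_i$ is killed by the integral closure of $(F)^i$; in particular it has support in $V_F$. If $x$ is a generic point of $V_F$ of codimension $i$, then $g_1,\ldots,g_i$ kill $R_{i,x}$.
\end{lma}

\begin{proof}
Locally on $Y$ let $f$ generate $(F)\cO_Y$. The functions $g_j/f$ are regular, and by the choice of $g$ all numbers $\ell(x)$ for the sequence $g/f$ are zero. By Lemma~\ref{order}(1) and induction, $R_i^{g/f}(\eta)=0$ for every regular $\eta$. If $h$ is integral over $(F)^i$, then $\eta=hf^{-i}dz$ is regular, since $Y$ is normal. So $hR_i=0$ by \eqref{scale} and \eqref{trace}. For the second statement, $R_{i-1}$ vanishes near $x$ because it has support in $V_F$, and we apply Lemma~\ref{order}(1) on $\A^n$ with $h=1$.
\end{proof}

We say that $\Phi$ is \emph{admissible} if for all $i$ and all $x\in\A^n$ of codimension $i$, either $\Phi R_{i,x}=0$, or $x$ is a closed isolated point of $V_F$ and $\Phi\in(F)\cO_{\A^n,x}$. In particular, $\Phi R_i=0$ for $i<n$. By Lemma~\ref{affine}, conditions (a) and (b) of Theorem~\ref{main} each imply that $\Phi$ is admissible.

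\section{Toric varieties}\label{toric}

We refer to \cite{CLS} for toric varieties, which are always normal. Rays are identified with their primitive generators. We write $\cU_\gamma$ for the affine chart of a cone $\gamma$, and $E_\rho$ for the divisor of a ray $\rho$.

\subsection{Regular forms}\label{forms}
Let $\Omega=dz/(z_1\cdots z_n)$. The regular forms on $\cU_\gamma$ are spanned by the \emph{monomial forms} $z^u\Omega$ with $\langle u,\rho\rangle>0$ for all rays $\rho$ of $\gamma$.

They pull back to regular forms under any birational morphism $Y\to\cU_\gamma$ with $Y$ normal. Indeed, let $\rho\in\gamma$ be the vector of orders of $z_1,\ldots,z_n$ along a prime divisor of $Y$. If $\rho=0$, then $z^u\Omega$ has no pole there. Otherwise $\Omega$ has at most a simple pole and $z^u$ vanishes.

\subsection{Sheaves from polytopes}
For a polytope $\cS$, let $\psi_\cS(\rho)=\min_{u\in\cS}\langle u,\rho\rangle$. A complete fan $\Delta$ is \emph{compatible} with $\cS$ if $\psi_\cS$ is linear on its cones. If moreover $\cS$ is rational, we define sheaves on $X=X_\Delta$ by
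\begin{align*}
\cF_\cS(\cU_\gamma)&=\operatorname{span}\{z^u:\langle u,\rho\rangle\ge\psi_\cS(\rho)\text{ for all rays }\rho\text{ of }\gamma\},\\
\cG_\cS(\cU_\gamma)&=\operatorname{span}\{z^u\Omega:\langle u,\rho\rangle>-\psi_\cS(\rho)\text{ for all rays }\rho\text{ of }\gamma\}.
\end{align*}
These are reflexive of rank one, and $\sHom(\cG_\cS,\omega_X)=\cF_\cS$.

\begin{lma}\label{exact}
Assume that $\cS$ is a lattice polytope or that $\Delta$ is simplicial. Then the complex $\Hom(\cG_\cS,\cK_X^\bullet)$ is exact in positive degrees, and its cohomology in degree zero is the space of Laurent polynomials with support in $\cS$.
\end{lma}

\begin{proof}
The sheaf $\cG_\cS$ is maximal Cohen-Macaulay. In the first case it is locally isomorphic to $\omega_X$, and $X$ is Cohen-Macaulay, \cite{Ho}. In the second case, pairing exponents with the rays of a maximal cone $\gamma$ embeds $\cO(\cU_\gamma)$ in a polynomial ring that is finite over it, and $\cG_\cS(\cU_\gamma)$ is isomorphic to a direct summand of that ring. By (K2) the complex thus computes $H^q(X,\cF_\cS)$. Now $\cF_\cS$ is the sheaf of the round-down of a nef $\mathbb Q$-divisor, so these groups vanish for $q>0$ by Demazure vanishing, \cite[Theorem~9.3.5]{CLS}, whose combinatorial proof is valid over any field.
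\end{proof}

\subsection{Counting zeros}\label{count}
Let $L_1,\ldots,L_q$ be globally generated line bundles on a projective variety of dimension $q$. Then $L_1\cdots L_q$ is nonnegative, and it bounds the number of isolated common zeros of any sections of $L_1,\ldots,L_q$, counted with intersection multiplicities, \cite[Section~12.2]{Fu}. Generic sections from generating subspaces attain this bound, and their common zeros avoid any given proper closed subset.

For a finite-dimensional space $\Lambda\ni1$ of Laurent polynomials in $n$ variables, let $\deg\Lambda$ be the largest number of isolated common zeros in the torus, counted with multiplicities, of $n$ elements of $\Lambda$. It is attained by generic elements, and if $\Lambda$ embeds the torus it is the degree of the image. For $\varepsilon\in\{\pm1\}^n$ put
\[
D_\varepsilon=\deg\operatorname{span}\{1,z_1^{\varepsilon_1},\ldots,z_n^{\varepsilon_n},F_1,\ldots,F_m\},\qquad D=D_{(1,\ldots,1)},\qquad D^*=\max_\varepsilon D_\varepsilon .
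\]
Thus $D$ is the degree of the graph of $F$.

By Bernstein's Theorem, the number of isolated zeros in $\T$ of $n$ Laurent polynomials, with multiplicities, is at most the mixed volume of their Newton polytopes; see \cite{Be}, and \cite{Mo} for arbitrary characteristic. Gaussian elimination turns $n$ generic elements of the space above into $F_j+\sum_{i>\mu}a_{ji}F_i+l_j$ for $j\le\mu$, and $l_j$ for $\mu<j\le n$, where the $l_j$ are affine in $z_1^{\varepsilon_1},\ldots,z_n^{\varepsilon_n}$. Hence
\begin{equation}\label{DM}
1\le D\le M,\qquad 1\le D^*\le M^*,
\end{equation}
and $D\le\Vol(\cP)$ in the situation of Theorem~\ref{unmixed}.

\section{The basic results}\label{basic}

The first result is a counterpart of \cite[Theorem~4.1]{W1} for our residues. Let $\cQ\subseteq\R^n_{\ge0}$ be a rational polytope, and let $\cB\subseteq\R^n_{\ge0}$ be a lattice polytope that contains the origin. Let $\Delta$ be compatible with both, and assume that $\cQ$ is a lattice polytope or that $\Delta$ is simplicial. Call a ray of $\Delta$ \emph{affine} if it equals some $e_i$ and $\psi_\cQ(e_i)=0$. Let $X_\infty\subseteq X=X_\Delta$ be the union of the divisors of the other rays. Then $X\setminus X_\infty$ is an open subset of $\A^n$.

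Assume that $\supp F_j\subseteq d_j\cB$ for integers $d_1\ge\cdots\ge d_m\ge0$. Put $b=d_1+\cdots+d_r$, and for $J\subseteq\{1,\ldots,m\}$ with $|J|\le r$ put
\[
\cQ_J=\cQ+\Big(b-\sum_{j\in J}d_j\Big)\cB .
\]

\begin{thm}\label{division}
Assume that $\Phi$ is admissible and that, for $1\le i\le\mu$,
\begin{equation}\label{infty}
R_{i,x}(\Phi\theta)=0
\end{equation}
whenever $\gamma$ is a maximal cone, $x\in\cU_\gamma\cap X_\infty$, and $\theta$ is a monomial form in $\cG_{\cQ_{\{1,\ldots,i\}}}(\cU_\gamma)$. Then \eqref{ideal} has a solution with $\supp G_j\subseteq\cQ+(b-d_j)\cB$. In particular the $G_j$ are polynomials, and both $G_j$ and $F_jG_j$ have support in $\cQ+b\cB$.
\end{thm}

\begin{proof}
Let $\xi_1,\ldots,\xi_m$ generate an exterior algebra, and for $0\le p\le r$ let
\[
C^{p,q}=\bigoplus_{|J|=p}\Hom(\cG_{\cQ_J},\cK_X^q)\,\xi_J .
\]
Here $\Hom(\cG,\cK^q_X)$ is the direct sum of the $\Hom(\cG_x,J(x))$ over the points $x$ of codimension $q$. Since $\supp g_j\subseteq d_j\cB$, the contraction $\xi_j\mapsto g_j$ defines maps $\delta:C^{p,q}\to C^{p-1,q}$ that commute with $\partial$ and satisfy $\delta^2=0$.

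For $1\le i\le r$, let $\mathbf u_i\in C^{i,i-1}$ be the homomorphism $\theta\mapsto U_i(\Phi\theta)$, which has components only at points of $O$, times $\xi_i\wedge\cdots\wedge\xi_1$. Let $\mathbf u_{r+1}=0$. Then $\delta\mathbf u_1=\Phi$. Moreover $\delta\mathbf u_{i+1}$ is given by $\theta\mapsto T_i(\Phi\theta)$, because $g_1,\ldots,g_i$ kill $U_{i+1}$. This also holds for $i=r$, since $g_1,\ldots,g_r$ have no common zero in $O$. Therefore $\partial\mathbf u_i-\delta\mathbf u_{i+1}$ is given by $\theta\mapsto R_i(\Phi\theta)$.

By \eqref{infty} this difference has no component on $X_\infty$. Outside $X_\infty$ all the sheaves $\cG_{\cQ_J}$ are generated by $dz$. By admissibility, the only possible components thus have $i=n$ and sit at isolated points $x$ of $V_F$, where $\Phi=\sum h_jg_j$ with $h_j\in\cO_{X,x}$. By Lemma~\ref{affine}, $g_1,\ldots,g_n$ kill $R_{n,x}$, so such a component equals
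\[
\delta\Big(\sum_{j>n}h_jR_{n,x}\,\xi_j\wedge\xi_n\wedge\cdots\wedge\xi_1\Big).
\]
If $m\le n$ this is zero. If $m>n$, we add the expressions in parentheses to $\mathbf u_{n+1}$, which stays $\partial$-closed for degree reasons. We then have $\partial\mathbf u_i=\delta\mathbf u_{i+1}$ for all $i$.

Put $\mathbf v_{r+1}=0$. Suppose that $\mathbf u_i-\delta\mathbf v_{i+1}$ is $\partial$-closed, as it is for $i=r$. If $i\ge2$, then by Lemma~\ref{exact} it equals $\partial\mathbf v_i$ for some $\mathbf v_i\in C^{i,i-2}$, and
\[
\partial(\mathbf u_{i-1}-\delta\mathbf v_i)=\delta\mathbf u_i-\delta(\mathbf u_i-\delta\mathbf v_{i+1})=0.
\]
In the end $\mathbf u_1-\delta\mathbf v_2$ is closed. By Lemma~\ref{exact} it equals $\sum H_j\xi_j$ with $\supp H_j\subseteq\cQ+(b-d_j)\cB$, and applying $\delta$ gives $\sum g_jH_j=\Phi$. By \eqref{defg} we can take $G_j=H_j+\sum_{i<j}c_{ij}H_i$.
\end{proof}

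We will verify \eqref{infty} by means of the following estimate, which involves no ampleness assumption.

\begin{prop}\label{estimate}
Let $W$ be an affine toric variety of dimension $n$, and let $g_1,\ldots,g_\mu$ be Laurent polynomials that form a proper sequence on a nonempty open subset $O$ of its torus. Let $\fa\subseteq\cO(W)$ be an ideal. Let $\Lambda$ be a finite-dimensional space of Laurent polynomials that contains $1$, the $g_j$, and a monomial $\lambda$. Assume the following:
\begin{enumerate}
\item the functions $y_j=g_j/\lambda$ are regular outside $V(\fa)$;
\item there is a finite set $\cX\subseteq\cO(W)$, defining a map with finite fibers on $V(\fa)$, such that for each $\phi\in\cX$ there is a monomial $\chi$ with $\chi\in\Lambda$, $\chi\phi\in\Lambda$, and $\lambda/\chi\in\cO(W)$.
\end{enumerate}
Let $p\le\mu$, and let $\eta$ be a regular form on $W$ such that $R_i(\lambda^i\eta)=0$ outside $V(\fa)$ for $i<p$. Then
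\[
\fa^{\deg\Lambda}R_{p,x}(\lambda^p\eta)=0\qquad\text{for all }x\in V(\fa).
\]
\end{prop}

\begin{proof}
Let $Y$ be the normalization of the closure of the graph of $y=(y_1,\ldots,y_\mu)$ in $W\times(\PP^1)^\mu$. The map $Y\to W$ is proper and is an isomorphism over $O$ and outside $V(\fa)$. By Section~\ref{forms}, $\eta$ is regular on $Y$. In view of \eqref{scale}, \eqref{trace}, and Lemma~\ref{order}(2), it suffices to show that every chain $x_s,\ldots,x_q$ in $V(\fa\cO_Y)$, for the sequence $y$, has weight at most $\deg\Lambda$.

After shortening the chain we may assume that $\ell(x_q)>0$. Then $y_1,\ldots,y_q$ all vanish at $x_q$. The open set $Y_1\subseteq Y$ on which they are regular therefore contains all the $x_i$, as well as $O$.

Add $y_1,\ldots,y_\mu$ to $\cX$, with $\chi=\lambda$ for each of them. The elements of $\cX$ are now morphisms $Y\to\PP^1$ that together have finite fibers on $V(\fa\cO_Y)$. The residue field of $x_i$ has transcendence degree $n-i$, and it is algebraic over the field generated by the values of those elements of $\cX$ that are regular at $x_i$. Functions that are regular and algebraically independent at $x_{i+1}$ are so at $x_i$ too. Starting at $x_q$ and extending transcendence bases, we can thus choose $\phi_{s+1},\ldots,\phi_n\in\cX$ such that
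\begin{equation}\label{indep}
\phi_{i+1},\ldots,\phi_n\text{ are regular and algebraically independent at }x_i,\quad s\le i\le q.
\end{equation}
Let $\chi_j$ be the monomial that belongs to $\phi_j$. For $j\le s$ put $\phi_j=1$ and $\chi_j=\lambda$. Let
\[
f_j=g_j/\chi_j=(\lambda/\chi_j)\,y_j\quad(j\le q),\qquad f_j=0\quad(q<j\le n).
\]
Each $f_j$ is regular on $Y_1$, so $[1:\phi_j:f_j]$ is a morphism $Y_1\to\PP^2$. Choose a projective variety $Y^*$ that contains $Y_1$ as an open subset and to which these $n$ morphisms extend, and let $L_j$ be the pullbacks of $\cO(1)$. On $O$, each linear combination of $1,\phi_j,f_j$ is an element of $\Lambda$ divided by the unit $\chi_j$. Generic combinations have all their common zeros in $O$, so
\begin{equation}\label{upper}
L_1\cdots L_n\le\deg\Lambda.
\end{equation}

Now take the closures $Z_i$ in $Y^*$. For $i\le q$, the third coordinate is a section of $L_i$ that has the same zero scheme as $y_i$ on $O$ and is divisible by $y_i$ on $Y_1$. Since $Z_{i-1}$ has no embedded points, intersecting with this section gives
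\[
c_1(L_i)\cap[Z_{i-1}]=[Z_i]+C_i,
\]
where $C_i$ is an effective cycle, see \cite[Lemma~1.7.2]{Fu}. For $i\ge s$, the coefficient of $\overline{\{x_i\}}$ in $C_i$ is at least $\ell(x_i)$. By \eqref{indep}, for generic constants $c_j$ the equations $\phi_j=c_j$, $j>i$, have an isolated solution on $\overline{\{x_i\}}$, and so $L_{i+1}\cdots L_n\cdot\overline{\{x_i\}}\ge1$. As all $L_j$ are globally generated,
\[
L_1\cdots L_n\ge\sum_{i=1}^qL_{i+1}\cdots L_n\cdot C_i\ge\sum_{i=s}^q\ell(x_i).
\]
Together with \eqref{upper} this proves the proposition.
\end{proof}

\section{Results and proofs}\label{results}

We return to the sequence $g$ of Section~\ref{resF}. Apply Proposition~\ref{estimate} with $W=\A^n$, $\fa=\sqrt{(F)}$, $\Lambda=\operatorname{span}\{1,z_j,F_j\}$, $\cX=\{z_1,\ldots,z_n\}$, $\lambda=\chi=1$, and $\eta=dz$. Since the $R_i$ have support in $V_F$, we find that $\sqrt{(F)}^{\,D}$ kills all of them. By Sections~\ref{resF} and~\ref{count}, $\Phi$ is therefore admissible under each of the hypotheses of Theorems~\ref{main} and~\ref{unmixed}, however the $F_j$ are ordered. (The mere inclusion $\sqrt{(F)}^{\,D}\subseteq(F)$ also follows by applying \cite[Theorem~1.3]{J} to the graph of $F$.)

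\subsection{Arbitrary Newton polytopes}
The numbers $D$ and $D^*$ do not depend on the order of the $F_j$. By \eqref{DM}, Theorem~\ref{main} is thus contained in the following more precise result.

\begin{thm}\label{precise}
Order the $F_j$ by decreasing degree, let $b$ be as in Theorem~\ref{main}, and let $\Phi$ be admissible. Let $\cE$ be either $D\Sigma-(D+\mu)\Sigma$ or $D^*\Diamond$. Then \eqref{ideal} has a polynomial solution with all $G_j$ and $F_jG_j$ supported in $\np(\Phi)+\cE+b\Sigma$.
\end{thm}

For $\rho\in\R^n$, let $\rho^+=\max(0,\rho_1,\ldots,\rho_n)$ and $\rho^-=(-\rho)^+$. Put $N=-\psi_\cE$, so that
\[
N(\rho)=D\rho^-+(D+\mu)\rho^+\qquad\text{or}\qquad N(\rho)=D^*\max(\rho^+,\rho^-).
\]
We write $\psi_\Phi$ for $\psi_{\np(\Phi)}$. We first treat a chart with a single divisor at infinity.

\begin{lma}\label{oneray}
Let $\Phi$ be admissible, let $I\subseteq\{1,\ldots,n\}$, and let $\rho\in\Z^n$ be primitive with $\rho_l\ne0$ for some $l\notin I$. Let $\cU$ be the chart of the cone spanned by $\rho$ and the $e_j$, $j\in I$. Assume that $u\in\Z^n$ satisfies
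\[
u_j>0\ \ (j\in I),\qquad\langle u,\rho\rangle+\psi_\Phi(\rho)>N(\rho).
\]
Then $R_{i,x}(\Phi z^u\Omega)=0$ for all $i\le\mu$ and all $x\in E_\rho\subseteq\cU$.
\end{lma}

\begin{proof}
Let $\varepsilon=(1,\ldots,1)$ for the first choice of $\cE$. For the second, choose $\varepsilon$ so that $\varepsilon_j\rho_j\le0$ for all $j$. Let $[-\beta,\alpha]$ be the smallest interval that contains $0$ and all $\varepsilon_j\rho_j$. In both cases
\[
N:=N(\rho)\ge D_\varepsilon(\alpha+\beta)+\mu\alpha.
\]

\emph{A smooth cover.} Let $W$ be the smooth affine toric variety with affine coordinates $\sigma$ and $w_j$, $j\in I$, and invertible coordinates $w_j$, $j\notin I\cup\{l\}$. Put $w_l=1$. The substitution $z_j=\sigma^{\rho_j}w_j$ defines a finite map $\pi:W\to\cU$ with $\pi^{-1}(E_\rho)=\{\sigma=0\}$; it is the toric map given by the sublattice with basis $\rho$ and $e_j$, $j\ne l$. Let $\kappa:k(W)\to k(z)$ be the $k(z)$-linear map that fixes the monomials in $z$ and kills all other monomials. By (K3) there is a rational form $\Omega'$ on $W$ with $\Tr(h\Omega')=\kappa(h)\Omega$ for all $h\in k(W)$. Put
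\[
\eta=\sigma^{-N}\Phi z^u\Omega',\qquad\text{so that}\qquad\Tr(h\eta)=\kappa(h\sigma^{-N})\,\Phi z^u\Omega.
\]
If $h\in\cO(W)$, then each exponent $u'$ of $\kappa(h\sigma^{-N})$ has $\langle u',\rho\rangle\ge-N$ and $u'_j\ge0$ for $j\in I$. So $\Tr(h\eta)$ is regular on $\cU$, and by (K3) $\eta$ is regular on $W$. If $h\in\cO(W)[1/\sigma]$, then $\Tr(h\eta)$ is $\Phi$ times a regular form on the open subset $\cU\setminus E_\rho$ of $\A^n$. For $i<n$, admissibility and \eqref{trace} give $\Tr(hR_i(\eta))=0$ there. By (K3) again, $R_i(\eta)=0$ outside $\{\sigma=0\}$ for $i<n$.

\emph{The linear system.} Let $\Lambda$ be spanned by the $F_j$, the $z_j^{\varepsilon_j}$, and the powers $\sigma^c$ with $-\beta\le c\le\alpha$. We claim that $\deg\Lambda\le D_\varepsilon(\alpha+\beta)$. The functions $z_j^{\varepsilon_j}$ and $F_j$ embed $\T$ in an affine space with degree $D_\varepsilon$, and the powers of $\sigma$ embed $k^*$ with degree $\alpha+\beta$. Together they embed $\T\times k^*$ in the product of these spaces with degree $D_\varepsilon(\alpha+\beta)$. The torus of $W$ is the hyperplane section $z_l^{\varepsilon_l}=\sigma^{\varepsilon_l\rho_l}$ of $\T\times k^*$, so the claim follows from B\'ezout's inequality.

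We apply Proposition~\ref{estimate} on $\pi^{-1}(O)\subseteq W$, with $\fa=(\sigma)$, $\lambda=\sigma^\alpha$, and $\cX=\{w_j:j\ne l\}$. Condition (1) is clear. For condition (2) and $\phi=w_j$, take $\chi=\sigma^{\rho_j}$ if $\varepsilon_j=1$; then $\chi\phi=z_j$ and $\lambda/\chi=\sigma^{\alpha-\rho_j}$. Take $\chi=z_j^{-1}$ if $\varepsilon_j=-1$; then $\chi\phi=\sigma^{-\rho_j}$ and $\lambda/\chi=\sigma^{\alpha+\rho_j}w_j$. In both cases $\chi,\chi\phi\in\Lambda$ and $\lambda/\chi$ is regular.

Since $N\ge\deg\Lambda+i\alpha$ for $i\le\mu$, the proposition shows that $R_i(\sigma^N\eta)$ has no component on $\{\sigma=0\}$. As $\Tr(\sigma^N\eta)=\Phi z^u\Omega$, the lemma follows from \eqref{trace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{precise}]
We use Theorem~\ref{division} with $\cB=\Sigma$, $d_j=\deg F_j$, and
\[
\cQ=(\np(\Phi)+\cE)\cap\R^n_{\ge0}.
\]
Let $\Delta$ be a simplicial refinement, without new rays, of the normal fan of $\cQ+\Sigma$. We have to verify \eqref{infty}.

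\emph{Step 1.} We claim that every non-affine ray $\rho$ of $\Delta$ satisfies
\begin{equation}\label{deep}
\psi_\cQ(\rho)\le\psi_\Phi(\rho)-N(\rho).
\end{equation}
Let $v$ be a relative interior point of the face of $\cQ$ on which $\rho$ is minimal, and let $J=\{j:v_j=0\}$. The whole face lies in $\{u_j=0\}$ for $j\in J$. If $\rho_j>0$ for some $j\in J$, then the face of $\Sigma$ on which $\rho$ is minimal also lies in $\{u_j=0\}$. Then so does the facet of $\cQ+\Sigma$ with normal $\rho$, which means that $\rho=e_j$ is affine. Hence $\rho_j\le0$ for all $j\in J$.

The normal cone of an intersection of two polyhedra is the sum of their normal cones. Thus $\rho=\rho'+\sum_{j\in J}c_je_j$, where $c_j\ge0$ and $v$ minimizes $\rho'$ on $\np(\Phi)+\cE$. The vector $\rho'$ arises from $\rho$ by decreasing nonpositive entries, so $N(\rho')\ge N(\rho)$. Also $\psi_\Phi(\rho')\le\psi_\Phi(\rho)$, since $\np(\Phi)\subseteq\R^n_{\ge0}$. Now \eqref{deep} follows from
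\[
\psi_\cQ(\rho)=\langle v,\rho\rangle=\langle v,\rho'\rangle=\psi_\Phi(\rho')-N(\rho').
\]

\emph{Step 2.} Let $x$ and $\theta=z^u\Omega$ be as in \eqref{infty}; we may assume that $x\in B_i$. The cone of the orbit that contains $x$ is a direct sum $\tau+\tau_I$, where $\tau\ne0$ is spanned by non-affine rays and $\tau_I$ by affine rays $e_j$, $j\in I$. Since $\cQ\subseteq\cQ_{\{1,\ldots,i\}}$, we have $\langle u,\rho\rangle>-\psi_\cQ(\rho)$ for all these rays. So $u_j>0$ for $j\in I$, and by \eqref{deep}
\begin{equation}\label{positive}
\langle u,\rho\rangle+\psi_\Phi(\rho)-N(\rho)>0
\end{equation}
for the rays of $\tau$. The left hand side is concave and homogeneous, so \eqref{positive} holds for all nonzero $\rho\in\tau$.

For each irreducible component $Z$ of $Z_{i-1}$ through $x$, the local domain $\cO_{Z,x}$ has dimension one. It is therefore dominated by only finitely many valuations $\nu$ of $k(Z)$, all discrete. Since $Z$ meets $\T$, each $\nu$ defines a vector $(\nu(z_1),\ldots,\nu(z_n))$, which lies in the relative interior of $\tau+\tau_I$. Let $\rho_\nu\ne0$ be its component in $\tau$. Subdivide $\tau$ so that all the $\rho_\nu$ span rays, and subdivide $\tau+\tau_I$ by adding the faces of $\tau_I$ to the cones so obtained. This gives a proper toric modification $\cU'\to\cU_{\tau+\tau_I}$.

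Let $x'$ be a point over $x$ of the closure $Z_{i-1}$ formed in $\cU'$. It is the center of some valuation of the function field of a component. This valuation has center $x$ downstairs, so it is one of the $\nu$. Hence $x'$ lies in the orbit of the cone $\R_{\ge0}\rho_\nu+\tau_I$. As $\rho_\nu$ is not in the linear span of $\tau_I$, Lemma~\ref{oneray} and \eqref{positive} show that $R_i(\Phi\theta)$ has no component at $x'$. By \eqref{trace} it has none at $x$, which proves \eqref{infty}.
\end{proof}

\begin{remark}
Theorem~\ref{main} remains true, with Laurent polynomials $\Phi$ and $G_j$, if (a), (b), or (c) holds only in the ring of Laurent polynomials, with $V_F\cap\T$ in place of $V_F$. Indeed, the admissibility condition is then satisfied at the points of $\T$. By (K1), $(z_1\cdots z_n)^s\Phi$ is admissible for large $s$, and \eqref{main1} and \eqref{main2} are invariant under translation.
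\end{remark}

\subsection{Dilates of one polytope}

\begin{proof}[Proof of Theorem~\ref{unmixed}]
Put $N=\Vol(\cP)$, and let $\Lambda$ be the space of polynomials with support in $\cP$, so that $\deg\Lambda\le N$. We use Theorem~\ref{division} with $\cB=\cP$ and all $d_j=1$.

For (i) and (ii) it suffices to find a solution with supports in $c\cP+c'\Sigma$ whenever $c\cP$ is a lattice polytope, $c'\ge0$ is an integer, and
\begin{equation}\label{cc}
c\ge\max(e+\mu,r),\qquad a(c-e-\mu)+c'+\mu\ge N.
\end{equation}
Take $\cQ=(c-r)\cP+c'\Sigma$, and let $\Delta$ be the normal fan of $\cP+\Sigma$. It contains the first orthant, so $X\setminus X_\infty=\A^n$. On the affine rays $\psi_\cP=\psi_\Sigma=0$. Every other ray $\rho$ has a negative entry, and so
\begin{equation}\label{rays}
\psi_\cP(\rho)\le a\,\psi_\Sigma(\rho)\le-a.
\end{equation}

Let $W$ be the chart of a maximal cone, and let $v\in\cP$ and $w\in\Sigma$ be the corresponding vertices. Put $\lambda=z^w$ and $\fa=(z^{-w})$, so that $V(\fa)=W\cap X_\infty$. Let $\cX$ consist of the monomials $z^{u-v}$, $u\in\cP\cap\Z^n$, with $\chi=z^v$, and $z^{u-w}$, $u\in\Sigma\cap\Z^n$, with $\chi=z^w$. Their exponents span the dual cone, so they define a finite map on $W$. Moreover $z^{w-v}$ is regular, because $w\in\cP$. Thus conditions (1) and (2) of Proposition~\ref{estimate} hold.

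A form $\theta$ as in \eqref{infty} equals $z^{-(c-i)v-c'w}\theta_0$, with $\theta_0$ regular on $W$. Hence
\[
\Phi\theta=h\lambda^i\eta,\qquad\eta=z^{-ev}\Phi\theta_0,\qquad h=z^{-(c-e-i)v-(c'+i)w}.
\]
The form $\eta$ is regular. Outside $V(\fa)$ both $\lambda$ and $z^{ev}$ are units, so by admissibility $R_j(\lambda^j\eta)=0$ there for $j<n$. Since $a\ge1$, \eqref{cc} gives $c-e-i\ge0$ and $a(c-e-i)+c'+i\ge N$ for all $i\le\mu$. By \eqref{rays}, the monomial $hz^{Nw}$ then has nonnegative order along each toric divisor of $W$, that is, $h\in\fa^N$. Now Proposition~\ref{estimate} gives \eqref{infty}.

For (iii), let $c=\max(\lceil e+N/a\rceil,r)$ and $\cQ=(c-r)\cP$, and let $\Delta$ be the normal fan of $\cP$. Again \eqref{rays} holds. On the chart $W$ of a vertex $v$, take $\lambda=\chi=z^v$, let $\cX$ consist of the $z^{u-v}$, and let $\fa$ be the radical ideal of $W\cap X_\infty$. Then $\Phi\theta=h\lambda^i\eta$ with $\eta$ as before and $h=z^{-(c-e)v}$, and it remains to see that $h\in\fa^N$. If $a=1$, this holds because $z^{-v}\in\fa$ and $c-e\ge N$. If $\cP$ is smooth, then $\fa$ is generated by a product of coordinates, and by \eqref{rays} $h$ vanishes to order at least $(c-e)a\ge N$ in each of them.
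\end{proof}

\section{Discussion of results}\label{discussion}

\subsection{Sharpness}
The systems below are variants of the well known extremal examples for the effective Nullstellensatz, cf.~\cite{Br,K}.

\begin{proof}[Proof of Theorem~\ref{sharp}]
(i) In variables $x_1,\ldots,x_\mu,t$, let
\[
F_1=x_1^d,\qquad F_j=x_{j-1}t^{d-1}-x_j^d\ \ (2\le j\le\mu),\qquad\Phi=x_\mu^{d^\mu},
\]
and let $F_j=F_\mu$ for $j>\mu$. Substituting $x_j^d\equiv x_{j-1}t^{d-1}$ repeatedly shows that $\Phi\in(F)$. On the surface $x_j=ts^{d^{\mu-j}}$, with parameters $s$ and $t$, all $F_j$ with $j\ge2$ vanish. So every solution to \eqref{ideal} satisfies
\begin{equation}\label{G1}
G_1=\Phi/F_1=t^{d^\mu-d}
\end{equation}
there. We use three versions of this system, each of which satisfies (a). Unused variables are set to zero when $G_1$ is evaluated.

If $m<n$, take the system as it stands. With $s=0$, \eqref{G1} shows that the monomial $t^{d^\mu-d}$ occurs in $G_1$. Thus $F_1G_1$ has an exponent that differs from that of $\Phi$ by $d^\mu(e_t-e_{x_\mu})+O(d)$.

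Next set $t=1$, which leaves $\mu\le n$ variables. Then $G_1(0)=1$, and the difference is $-d^\mu e_{x_\mu}+O(d)$.

Finally set $x_\mu=1$, so that $\Phi=1$ and $V_F=\emptyset$. Now \eqref{G1} holds on the curve $s=1/t$, where $x_1,\ldots,x_{\mu-1}$ are negative powers of $t$. So $G_1$ has an exponent $u\ge0$ with $u_t\ge d^\mu-d$. Note that the closed set $\{u\ge0,\ u_t\ge1\}$ meets $\cC$ only in $e_t$.

The compact set $\cC'$ misses a vertex of $\cC$. The vertices are among the $\pm e_i$ and, if $m<n$, the $e_i-e_j$. Since $d=o(d^\mu)$, one of the three systems, with suitably permuted variables, has the required property.

(ii) Let $a_{ji}\ge2$ be the maximum of $u_i$ on $\cP_j$. Then $a_{ji}e_i\in\cP_j$ and $\cP_j\subseteq\sum_i[0,a_{ji}e_i]$. By monotonicity and multilinearity, $M\le\sum_\iota\prod_ja_{j\iota(j)}$, where the sum is over the injections $\iota:\{1,\ldots,m\}\to\{1,\ldots,n\}$. After renumbering the variables, the numbers $a_j=a_{jj}$ thus satisfy $a_1\cdots a_m\ge M/n^m$. Let $s=\lfloor a_m/2\rfloor\ge a_m/3$, and put
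\[
F_1=z_1^{a_1},\qquad F_j=z_{j-1}-z_j^{a_j}\ \ (1<j<m),\qquad F_m=1-z_{m-1}z_m^s.
\]
These have no common zeros. They have support in $\cP_j$, since $e_{m-1}+se_m\le\frac12(2e_{m-1}+a_me_m)$. On the curve $F_2=\cdots=F_m=z_{m+1}=\cdots=z_n=0$, the coordinates $z_1,\ldots,z_{m-1}$ are negative powers of $z_m$, and $G_1=1/F_1=z_m^{sa_1\cdots a_{m-1}}$. Hence $\deg G_1\ge sa_1\cdots a_{m-1}\ge M/(3n^m)$.
\end{proof}

\subsection{Degree estimates}
In \eqref{wulcan} the volume multiplies $\cP$, whereas in Theorem~\ref{main} and Theorem~\ref{unmixed}(i) it multiplies $\Sigma$. This matters most for long and thin polytopes.

\begin{ex}
Let $n,s\ge2$, and let $\cP$ be the convex hull of $\Sigma$ and $(s,\ldots,s)$, as in \cite[Example~2.12]{S} and \cite[Example~1]{HJS}. This polytope is not smooth, and $\Vol(\cP)=ns$. For $F_j$ with support in $\cP$ and $\Phi=1$, the degree bound in \cite{HJS} is $(ns)^2$. Theorem~\ref{main} gives
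\[
\deg(F_jG_j)\le\deg\Phi+(r+1)ns,
\]
which is linear in $s$ and holds in each of the cases (a)--(c).
\end{ex}

\subsection{The lower order term}
The term $b$ cannot be dropped from \eqref{main1}. For $d\ge2$, let $F_1=z_1^d$ and $F_2=1-z_1^{d-1}+z_1^d$, with each $\cP_j$ equal to the convex hull of $\Sigma$ and $de_1$. Then $M=d$. But $F_1G_1+F_2G_2=1$ forces $G_2\equiv1+z_1^{d-1}$ modulo $z_1^d$, so $\deg(F_2G_2)\ge2d-1$.

We have not determined the best form of this term; for instance, we do not know whether one can always achieve $\deg G_j\le\deg\Phi+D$. Nor do we claim that $M$ is optimal for every tuple of supports. For $m>n$ and $\Phi=1$, Koll\'ar's bound \cite{K} profits from the smallest of the degrees, which $M$ in general does not.

\def\listing#1#2#3{{\sc #1}:\ {\it #2},\ #3.}

\end{document}
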